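\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\newcommand{\BarC}{\mathrm{Bar}}
\newcommand{\cL}{\mathcal{L}}

\title{A direct proof of the small model for the dga of planar loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd, Boyde, Randal-Williams and Sroka proved that the differential graded algebra of planar loops of height $2n$ has a model with one generator in each of the degrees $1,3,\ldots,2n-1$. We give a short, self-contained proof which treats all ground rings and parameters at once. The map from the model is given by a closed formula, and one $\Tor$ calculation shows that it is an equivalence.
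\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a commutative unital ring $R$, an element $a\in R$ and an integer $n\geq 1$. Boyd, Boyde, Randal-Williams and Sroka \cite{BBRS} expressed the homology of the Temperley--Lieb algebra $\TL_{2n}(R,a)$ in terms of a differential graded algebra (dga) of planar loops, and their main theorem is a small model for this dga. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{The dga of planar loops and its model}

The dga $L(2n)=L(2n;R,a)$ has a basis of \emph{systems} of disjoint loops in the plane. A system of degree $q$ is pinned by $q$ vertical bars: each bar is crossed $2n$ times, and each loop crosses some bar. Systems are multiplied by placing them side by side. The differential is the alternating sum of the ways to remove a bar, and a loop which becomes unpinned is replaced by the scalar $a$. The formal definition is recalled in Section~\ref{sec:loops}.

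Let $M(2n)$ be the tensor algebra $T_R[x_1,x_3,\ldots,x_{2n-1}]$, with $x_j$ in degree $j$, and with differential
\[
d(x_1)=a,\qquad d(x_{2i-1})=\sum_{\substack{j+k=i\\ j,k>0}}\binom{i}{j}x_{2j-1}x_{2k-1}\quad (i>1).
\]
This squares to zero: in $d^2(x_{2i-1})$ each cubic term occurs twice with opposite signs, and so does $ia\,x_{2i-3}$. Let $\Phi\in L(2n)_1$ be any system with one bar and one loop, for instance the one given this name in \cite{BBRS}.

\begin{theorem}[{\cite[Theorem 1.1]{BBRS}}]\label{thm:main}
There is a quasi-isomorphism of differential graded $R$-algebras
\[
\varphi\colon M(2n)\overset{\sim}{\longrightarrow} L(2n;R,a)
\]
with $\varphi(x_1)=\Phi$.
\end{theorem}

(For $n=0$ both sides are $R$ by definition.) The proof has two steps.

First we write $\varphi$ down. Draw $i$ circles, one in each of $i$ horizontal lanes, so that their projections to the horizontal axis have connected union, and separate their $2i$ left and right ends by $2i-1$ bars (Figure~\ref{fig:lanes}). Then $\varphi(x_{2i-1})$ is a signed sum of these pictures, plus explicit correction terms which are multiples of $a$. The coefficient $\binom ij$ in the differential counts the ways to choose $j$ of the $i$ lanes. This also answers \cite[Question 1.5]{BBRS}, which asks for diagrams representing the generators.

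\begin{figure}[ht]
\begin{tikzpicture}[scale=0.6]
\foreach \x in {1,...,5} {\draw[gray,line width=1] (\x,0.3)--(\x,3.7);}
\draw[rounded corners=4pt] (0.5,0.7) rectangle (2.5,1.3);
\draw[rounded corners=4pt] (3.5,1.7) rectangle (5.5,2.3);
\draw[rounded corners=4pt] (1.5,2.7) rectangle (4.5,3.3);
\begin{scope}[xshift=8cm]
\foreach \x in {1,...,5} {\draw[gray,line width=1] (\x,0.3)--(\x,3.7);}
\draw[rounded corners=4pt] (2.5,0.7) rectangle (3.5,1.3);
\draw[rounded corners=4pt] (1.5,1.7) rectangle (4.5,2.3);
\draw[rounded corners=4pt] (0.5,2.7) rectangle (5.5,3.3);
\end{scope}
\end{tikzpicture}
\caption{Two terms of $\varphi(x_5)$. Where a bar is crossed fewer than $2n$ times, the strands are to be folded across it as in Lemma~\ref{lem:uv}.}\label{fig:lanes}
\end{figure}

Second, $L(2n)$ is itself a tensor algebra, on the systems which cannot be split by a vertical line. It therefore suffices to compare generators. Those of $L(2n)$ form a bar complex for a quotient of $\TL_{2n}(R,0)$. Over this quotient the cell modules with through strands have no higher $\Tor$ between them, and this lets us read off the homology.

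\subsection{Connection to earlier work}

The homology of Temperley--Lieb algebras was first studied by Boyd and Hepworth \cite{BH}, and Sroka \cite{Sroka} settled the case of an odd number of strands.

The only earlier proof of Theorem~\ref{thm:main} for general $n$ that we know of is the original one. It resolves the trivial module over $L(2n;R,0)$ using derived complexes of outermost and innermost cups, and computes the maps in this resolution by lifting them to a third complex, of submaximal cups. It then builds a model by induction on $n$, using hook maps and a Hurewicz principle, and identifies its differential by a divisibility argument. Finally it passes from $(\mathbb Z,0)$ through $(\mathbb Z[a],a)$ to $(R,a)$.

From that proof we keep three ideas: counting loops, the retractions of Lemma~\ref{lem:uv} (which go back to \cite{Sroka}), and the underived complex of outermost cups (Lemma~\ref{lem:out}). We prove what we need about each, and none of the other steps is required. We do not revisit the comparison between $L(2n)$ and the homology of $\TL_{2n}$ in \cite[Theorem 1.3]{BBRS}.

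The other closest work is Boyde's treatment of the case $2n=4$ \cite{Boyde}. He gives explicit diagrams for the generators, including a four-term sum like the one in Example~\ref{ex:two}, and he already makes use of splitting a system at the places where it has no through strands.

The general tools are also known. The dg category of Section~\ref{sec:loops} is a quotient in the sense of Drinfeld \cite{Drinfeld}. Lemma~\ref{lem:perturb}, with its Catalan correction, is a form of homological perturbation with curvature, for which see Hogancamp \cite{Hogancamp}. Lemma~\ref{lem:tor} is the usual orthogonality of standard modules over a quasi-hereditary algebra (compare \cite[Proposition 9.1]{PS}), here for the cell modules of Graham and Lehrer \cite{GL}. Over $\mathbb C$, the exact sequence of Lemma~\ref{lem:out} is also studied by Li and Suzuki \cite{LS}. These references are for credit only: the proof assumes nothing beyond elementary homological algebra.

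\subsection{Overview}

Section~\ref{sec:loops} sets up notation and filters $L(2n)$. In Section~\ref{sec:model} we construct $\varphi$ and deduce Theorem~\ref{thm:main} from a statement about generators, Theorem~\ref{thm:tech}. Section~\ref{sec:cell} contains two lemmas on cell modules, which are used to prove Theorem~\ref{thm:tech} in Section~\ref{sec:proof}.

\section{Temperley--Lieb diagrams and the dga of planar loops}\label{sec:loops}

\subsection{Diagrams}

A \emph{$(p,r)$-diagram} is a planar matching of $p$ nodes on a left bar and $r$ nodes on a right bar, each numbered from the bottom. Its arcs are \emph{left cups} (joining two left nodes), \emph{right cups} and \emph{through strands}. Let $\TL(p,r)$ be the free $R$-module on these diagrams. The product $\TL(p,r)\otimes\TL(r,t)\to\TL(p,t)$ glues diagrams from left to right and replaces each closed loop by $a$. We write $\TL_{2n}=\TL(2n,2n)$.

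For $1\leq m\leq 2k+1$, let $\rho_m\in\TL(2k,2k+2)$ be the diagram whose only cup joins the right nodes $m$ and $m+1$. Let $\lambda_m\in\TL(2k+2,2k)$ be its mirror image. The value of $k$ is left to the context. We have
\begin{equation}\label{eq:rel}
\rho_m\lambda_m=a,\qquad \rho_m\lambda_{m\pm1}=1,\qquad \rho_m\lambda_l\text{ has a right cup if }|m-l|\geq2.
\end{equation}

\subsection{Planar loops with loose ends}

\begin{definition}\label{def:L}
For even $p$ and $r$, let $\cL(p,r)$ be the chain complex with $\cL(p,r)_0=\TL(p,r)$ and
\[
\cL(p,r)_q=\TL(p,2n)\otimes_R\TL_{2n}^{\otimes q-1}\otimes_R\TL(2n,r)\qquad(q\geq1),
\]
and with differential
\[
d(b_0|\cdots|b_q)=\sum_{t=0}^{q-1}(-1)^t\,(b_0|\cdots|b_tb_{t+1}|\cdots|b_q).
\]
The products $(b_0|\cdots|b_q)(b'_0|\cdots|b'_{q'})=(b_0|\cdots|b_qb'_0|\cdots|b'_{q'})$ are associative and satisfy the Leibniz rule, so $\cL$ is a dg category. The \emph{dga of planar loops} is $L(2n)=\cL(0,0)$. A \emph{system} is a basis element $(b_0|\cdots|b_q)$ of $L(2n)$, with every $b_t$ a diagram.
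\end{definition}

This agrees with \cite[Definition 2.4]{BBRS}. The next lemma lets us put a bar across any positive even number of strands up to $2n$.

\begin{lemma}\label{lem:uv}
For $1\leq k\leq n$ there are a $(2k,2n)$-diagram $u_k$ and a $(2n,2k)$-diagram $v_k$ with the following properties.
\begin{enumerate}
\item[(a)] Gluing $u_k$ to $v_k$ gives the identity $(2k,2k)$-diagram and no closed loop.
\item[(b)] In both $u_k$ and $v_k$, the lowest of the $2n$ nodes lies on a through strand.
\item[(c)] $\Phi=(\rho_1u_1|v_1\lambda_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\geq2$ take $u_k=\rho_2\cdots\rho_2$ and $v_k=\lambda_3\cdots\lambda_3$, each with $n-k$ factors. For $k=1$, consider the two cups of $\Phi$ which meet the lowest node. Neither is nested in another cup, so we may cut both and pull their ends out to the left and to the right respectively. This gives $u_1$ and $v_1$ satisfying (b) and (c). A circle cut at two points falls into two arcs, each running from one cut to the other, which proves (a).
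\end{proof}

Fix such diagrams. By (a), $u_k$ has no left cup and $v_k$ has no right cup. Put
\[
\epsilon_k=(u_k|v_k)\in\cL(2k,2k)_1\quad(1\leq k\leq n),\qquad \epsilon_0=0.
\]
Then $d\epsilon_k=1$ for $k\geq1$, and $\rho_1\epsilon_1\lambda_1=\Phi$.

\subsection{Connected systems}

Call a system $(b_0|\cdots|b_q)$ \emph{connected} if $q\geq1$ and each of $b_1,\ldots,b_{q-1}$ has a through strand. A $(2n,2n)$-diagram without through strands is uniquely the product of a $(2n,0)$-diagram and a $(0,2n)$-diagram. Hence every system is uniquely a product of $r\geq0$ connected systems.

\begin{definition}
Let $Q$ be the graded $R$-module with basis the connected systems. Define $d_Q\colon Q\to Q$ by the formula for $d$, omitting each term in which a loop becomes unpinned or the resulting system is not connected.

The \emph{level} of a system with $\ell$ loops and $r$ connected factors is $2\ell-r$. Let $F_pL(2n)$ be the span of the systems of level at most $p$.
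\end{definition}

Every factor contains a loop, so levels are non-negative.

\begin{lemma}\label{lem:gr}
The $F_pL(2n)$ form a multiplicative filtration by subcomplexes, and $\gr L(2n)$ is the tensor algebra on the chain complex $(Q,d_Q)$.
\end{lemma}

\begin{proof}
Level is additive under products, so unique factorisation gives $\gr L(2n)=T_R[Q]$ as algebras. By the Leibniz rule it remains to consider removing a bar from a connected system with $\ell$ loops, whose level is $2\ell-1$. If a loop becomes unpinned, the new system has level at most $2\ell-2$. Otherwise it has $\ell$ loops and at least one factor. Its level is then at most $2\ell-1$, with equality exactly when it is connected.
\end{proof}

\section{The small model}\label{sec:model}

In this section we obtain the elements $\varphi(x_{2i-1})$ as entries of a single matrix, and reduce Theorem~\ref{thm:main} to a statement about $Q$.

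\subsection{A matrix of cups}

A \emph{state} is a vector $\sigma\in\{0,1,2\}^n$, and its \emph{height} $h(\sigma)$ is the number of coordinates equal to $1$. Picture $n$ horizontal lanes, numbered from the bottom, with a circle in each. A state records, at some vertical line, whether each circle has not yet opened ($0$), is open ($1$), or has closed ($2$).

Consider matrices indexed by states whose $(\sigma,\tau)$ entry lies in $\cL(2h(\sigma),2h(\tau))$. With matrix multiplication and the entrywise grading and differential, they form a dga. Write $\mathbf e_j$ for the $j$-th unit vector.

\begin{definition}
Let $D$ be the matrix of degree $0$ whose only nonzero entries are
\[
D_{\sigma,\sigma+\mathbf e_j}=
\begin{cases}(-1)^r\rho_{2r+1}&\text{if }\sigma_j=0,\\ (-1)^r\lambda_{2r+1}&\text{if }\sigma_j=1,\end{cases}
\qquad\text{where } r=\#\{l<j:\sigma_l=1\}.
\]
Let $E$ be the diagonal matrix with entries $\epsilon_{h(\sigma)}$. Let $P$ be the diagonal matrix with entry $1$ at the states of height zero and $0$ elsewhere.
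\end{definition}

Thus $D$ opens or closes one circle, and $E$ inserts a bar. We have
\[
dD=0,\qquad dE=1-P,\qquad PE=EP=0.
\]
Since $D$ raises the sum of the coordinates by one, a product of these matrices with more than $2n$ factors $D$ is zero. All series below are therefore finite.

\begin{lemma}\label{lem:W}
The matrix $W=D^2$ has entries $W_{\sigma,\sigma+2\mathbf e_j}=a\cdot1$ for $\sigma_j=0$, and its other entries are zero. It commutes with $D$, $E$ and $P$.
\end{lemma}

\begin{proof}
Two steps in the same lane give $\rho_{2r+1}\lambda_{2r+1}=a$. Steps in lanes $j<l$ can be taken in either order. The two orders give the same diagram, since the cups lie in different lanes. They give opposite signs, since the step in lane $j$ changes the number $r$ for lane $l$ by one, while the step in lane $l$ does not change it for lane $j$. This computes $W$. Its entries are scalars joining states of equal height, so it commutes with $E$ and $P$. It commutes with $D$ by definition.
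\end{proof}

\subsection{Calculating the differential}

Let $c_k$ be the Catalan numbers, defined by $c_0=1$ and $c_{k+1}=\sum_{j=0}^kc_jc_{k-j}$. Set
\begin{equation}\label{eq:X}
K=\sum_{k\geq0}c_kW^kE^{2k+1},\qquad X=\sum_{m\geq0}D(KD)^m.
\end{equation}
When $a=0$ we have simply $K=E$.

\begin{lemma}\label{lem:perturb}
We have $d(PXP)=WP+(PXP)^2$.
\end{lemma}

\begin{proof}
As $d(E^2)=0$, we have $d(E^{2k+1})=E^{2k}$ for $k\geq1$. The Catalan recursion then gives
\[
dK=1-P+WK^2.
\]
Let $\bar X=\sum_m(-1)^mD(KD)^m$. Then $\bar X=(1-\bar XK)D$ and $X=D(1+KX)$. Multiplying these and using Lemma~\ref{lem:W},
\[
\bar XX=W(1-\bar XK+KX-\bar XK^2X).
\]
Every term of $K$ has odd degree, so the Leibniz rule gives
\[
dX=\bar X(dK)X=\bar XX-\bar XPX+W\bar XK^2X=W(1-\bar XK+KX)-\bar XPX.
\]
Multiply by $P$ on both sides. As $KP=PK=0$, we get $d(PXP)=WP-(P\bar XP)(PXP)$. Finally, $D$ changes height by one and $K$ preserves it. So only odd $m$ contribute to $P\bar XP$ and $PXP$, and $P\bar XP=-PXP$.
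\end{proof}

\begin{definition}
For $1\leq i\leq n$, let $\Phi_i\in L(2n)$ be the entry of $X$ in row $(0,\ldots,0)$ and column $2\mathbf e_1+\cdots+2\mathbf e_i$. Let $\Psi_i$ be the same entry of $D(ED)^{2i-1}$.
\end{definition}

\begin{proposition}\label{prop:map}
The assignment $x_{2i-1}\mapsto\Phi_i$ defines a map of dgas $\varphi\colon M(2n)\to L(2n)$, and $\Phi_1=\Phi$.
\end{proposition}

\begin{proof}
A monomial of $X$ with $m+1$ factors $D$ and $k$ factors $W$ has degree $m+2k$, and it raises the sum of the coordinates by $m+1+2k$. So $\Phi_i$ has degree $2i-1$, and $\Phi_1=\rho_1\epsilon_1\lambda_1=\Phi$.

Let $\sigma,\tau\in\{0,2\}^n$. The entry $X_{\sigma,\tau}$ is a sum over paths of states from $\sigma$ to $\tau$ along which no coordinate decreases. It vanishes unless $\tau$ arises from $\sigma$ by changing some $i\geq1$ coordinates from $0$ to $2$. The remaining coordinates are never $1$ along such a path, so they affect neither diagrams nor signs. Hence $X_{\sigma,\tau}=\Phi_i$. There are $\binom ij$ states of height zero between $\sigma$ and $\tau$ in which $j$ of the $i$ coordinates have changed. The $(\sigma,\tau)$ entry of Lemma~\ref{lem:perturb} therefore reads
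\[
d\Phi_1=a,\qquad d\Phi_i=\sum_{0<j<i}\binom ij\Phi_j\Phi_{i-j}\quad(i>1).\qedhere
\]
\end{proof}

\begin{example}\label{ex:two}
For $i=2$ the formula is
\[
\Phi_2=\rho_1\epsilon_1(\rho_1-\rho_3)\epsilon_2(\lambda_1-\lambda_3)\epsilon_1\lambda_1+2a\,\rho_1\epsilon_1^3\lambda_1,
\]
and the first summand is $\Psi_2$. Removing its first or last bar gives zero, and its middle bar contributes $2\Phi^2-2a\,\rho_1\epsilon_1^2\lambda_1$ to the differential. The second summand has boundary $2a\,\rho_1\epsilon_1^2\lambda_1$, so $d\Phi_2=2\Phi^2$.
\end{example}

\subsection{Leading terms}

Expanding \eqref{eq:X}, each term of $\Phi_i$ is a scalar multiple of
\begin{equation}\label{eq:term}
g_0\epsilon_{k_1}g_1\cdots\epsilon_{k_{2i-1}}g_{2i-1}
=(g_0u_{k_1}\,|\,v_{k_1}g_1u_{k_2}\,|\cdots|\,v_{k_{2i-1}}g_{2i-1}),
\end{equation}
where all $k_t\geq1$ and each $g_t$ is an identity, a $\rho_m$ or a $\lambda_m$, with $m$ odd. The terms involving no factor $W$ add up to $\Psi_i$, and in these no $g_t$ is an identity.

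\begin{lemma}\label{lem:leading}
The element $\Psi_i$ is a combination of connected systems of level $2i-1$, and $\Phi_i-\Psi_i\in F_{2i-2}L(2n)$.
\end{lemma}

\begin{proof}
The two outer entries of \eqref{eq:term} are the halves of $\Phi$. An inner entry has the form $v_kgu_l$, and gluing $u_k$ to its left and $v_l$ to its right gives back $g$, by Lemma~\ref{lem:uv}(a). Like $g$, it thus has a through strand and no closed loop. So \eqref{eq:term} is a connected system. By Lemma~\ref{lem:uv}(a) again, its loops are those formed by gluing $g_0,\ldots,g_{2i-1}$, and there is one for each lane which is opened by a factor $D$. A term with $k$ factors $W$ has $i-k$ such lanes, and so has level $2(i-k)-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The remaining input is the following result, whose proof occupies the last two sections. By Lemmas~\ref{lem:gr} and~\ref{lem:leading} and the formula for $d\Phi_i$, each $\Psi_i$ is a cycle in $(Q,d_Q)$.

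\begin{theorem}\label{thm:tech}
The homology of $(Q,d_Q)$ is the free $R$-module on $[\Psi_1],\ldots,[\Psi_n]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_pM(2n)$ be the part of $M(2n)$ in degrees at most $p$. Then $\gr M(2n)$ is the tensor algebra on $V=R\{x_1,x_3,\ldots,x_{2n-1}\}$ with zero differential. By Lemmas~\ref{lem:gr} and~\ref{lem:leading}, the map $\varphi$ of Proposition~\ref{prop:map} preserves filtrations, and $\gr\varphi$ is the map of tensor algebras induced by
\[
\psi\colon V\to Q,\qquad x_{2i-1}\mapsto\Psi_i.
\]
By Theorem~\ref{thm:tech}, $\psi$ is a quasi-isomorphism between bounded below complexes of free $R$-modules. It is therefore a chain homotopy equivalence, as are its tensor powers, so $\gr\varphi$ is a quasi-isomorphism. Both filtrations have $F_{-1}=0$, so by the five lemma $\varphi$ is a quasi-isomorphism on each $F_p$. Taking the union over $p$ finishes the proof.
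\end{proof}

\section{Cell modules and the complex of outermost cups}\label{sec:cell}

Neither $(Q,d_Q)$ nor the elements $\Psi_i$ depend on $a$. \emph{From now on we multiply diagrams with parameter $0$.}

Let $B$ be the quotient of $\TL_{2n}$ by the ideal spanned by the diagrams without through strands. For $k\geq0$ define the left and right \emph{cell modules}
\begin{align*}
S_k&=\TL(2n,2k)/(\text{diagrams with a right cup}),\\
S'_k&=\TL(2k,2n)/(\text{diagrams with a left cup}).
\end{align*}
They vanish for $k>n$. They are $B$-modules: acting by a diagram without through strands creates a closed loop if $k=0$, and leaves no through strands if $k>0$. Left-to-right reflection is an anti-automorphism of $B$ which exchanges $S_k$ and $S'_k$.

Comparing bases and differentials, $Q$ is a shifted two-sided bar complex:
\begin{equation}\label{eq:Qbar}
Q_q=S'_0\otimes_RB^{\otimes q-1}\otimes_RS_0=\BarC_{q-1}(S'_0,B,S_0).
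\end{equation}
We will compute its homology by resolving $S_0$ and $S'_0$ by the other cell modules.

\subsection{Outermost cups}

For $x\in\TL(2n,2k)$ put
\[
\partial x=\sum_{r=0}^{k-1}(-1)^r\,x\lambda_{2r+1}.
\]
Define an $R$-linear map $s\colon S_k\to S_{k+1}$ on a basis diagram $x$ as follows. If the lowest left node lies on a through strand, then $s(x)=0$. Otherwise it lies on a cup. We cut this cup and lead its ends to the right bar, where they become the two lowest through strands. If $y$ is a basis diagram whose lowest left node lies on a through strand, then by construction
\begin{equation}\label{eq:s}
s(y\lambda_1)=y,\qquad s(y\lambda_m)=0\quad\text{for odd }m\geq3.
\end{equation}

\begin{lemma}\label{lem:out}
The maps $\partial$ define a complex of left $B$-modules
\[
0\leftarrow S_0\leftarrow S_1\leftarrow\cdots\leftarrow S_n\leftarrow0,
\]
and $\partial s+s\partial=1$. In particular this complex is exact.
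\end{lemma}

\begin{proof}
A $(2n,2k)$-diagram with a right cup has one joining adjacent nodes, so it has the form $x\rho_m$ with $1\leq m\leq 2k-1$. Apply \eqref{eq:rel} to $\partial(x\rho_m)$. If $m$ is odd, the term $x\rho_m\lambda_m$ is zero. If $m$ is even, the terms $x\rho_m\lambda_{m-1}$ and $x\rho_m\lambda_{m+1}$ cancel. The remaining terms are zero or have a right cup. So $\partial$ descends to the cell modules. It is $B$-linear because it is a right multiplication. Closing two pairs of strands in the two possible orders gives the same diagram with opposite signs, so $\partial^2=0$.

Let $x$ be a basis diagram of $S_k$. If its lowest left node lies on a through strand, then $sx=0$ and $s\partial x=x$ by \eqref{eq:s}. Otherwise $(sx)\lambda_1=x$ and $(sx)\lambda_{m+2}=s(x\lambda_m)$ for odd $m$, so $\partial sx=x-s\partial x$.
\end{proof}

\subsection{Tor between cell modules}

\begin{lemma}\label{lem:tor}
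Let $1\leq j,k\leq n$. Then $\Tor^B_q(S'_j,S_k)=0$ unless $q=0$ and $j=k$. The $R$-module $S'_k\otimes_BS_k$ is free on the single element $u_k\otimes v_k$.
\end{lemma}

\begin{proof}
By reflection we may assume $k\leq j$. We fix $j$ and use induction on $k$.

Let $N$ be the quotient of $\TL(2n,2k)$ by the diagrams without through strands, and filter it by the number of through strands. A diagram with $2l$ through strands is uniquely a product $xy$ of a $(2n,2l)$-diagram $x$ without right cups and a $(2l,2k)$-diagram $y$ without left cups. So for $1\leq l\leq k$ the $l$-th layer is a sum of copies of $S_l$, indexed by the diagrams $y$, and the top layer is $S_k$. By induction the lower layers, if any, are annihilated by $\Tor^B_*(S'_j,-)$. Hence
\[
\Tor^B_*(S'_j,N)\cong\Tor^B_*(S'_j,S_k).
\]

The element $e=v_ku_k\in B$ is idempotent. Right multiplication by $u_k$ is an isomorphism $N\to Be$, with inverse right multiplication by $v_k$. Thus $N$ is projective and $S'_j\otimes_BN\cong S'_je=S'_jv_ku_k$. A $(2j,2k)$-diagram has a left cup unless $j=k$ and it is the identity. So $S'_je=0$ for $k<j$, while $S'_ke$ is free on $u_k=u_ke$, which is the image of $u_k\otimes v_k$.
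\end{proof}

\section{The homology of connected systems}\label{sec:proof}

Let $G$ be the complex $S_1\leftarrow\cdots\leftarrow S_n$, with $S_k$ in degree $k-1$, and let $G'$ be its mirror image. By Lemma~\ref{lem:out} these resolve $S_0$ and $S'_0$. By Lemma~\ref{lem:tor},
\begin{equation}\label{eq:GG}
G'\otimes_BG=\bigoplus_{k=1}^nR\{u_k\otimes v_k\},
\end{equation}
with $u_k\otimes v_k$ in degree $2k-2$, and hence with zero differential.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
By \eqref{eq:Qbar} and \eqref{eq:GG}, it is enough to find a quasi-isomorphism $\Theta\colon\BarC(S'_0,B,S_0)\to G'\otimes_BG$ with $\Theta(\Psi_i)=\pm\,u_i\otimes v_i$.

\emph{The map $\Theta$.} As $B$, $S_0$ and $S'_0$ are free over $R$, the bar complexes $C=\BarC(B,B,S_0)$ and $C'=\BarC(S'_0,B,B)$ are free resolutions of $S_0$ and $S'_0$. The contraction $s$ gives the usual $B$-linear comparison map
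\[
f\colon C\to G,\qquad f(b_0|b_1|\cdots|b_q|x)=b_0\,s(b_1\,s(\cdots b_q\,s(x)\cdots)).
\]
To check that it is a map of resolutions, augment both complexes by $S_0$ in degree $-1$, where $f$ is the identity. Then $f(1|z)=sf(z)$, so by induction on degree
\[
\partial f(1|z)=f(z)-s\partial f(z)=f(z)-f(1|dz)=fd(1|z).
\]
The mirror formula, multiplied by $(-1)^{q(q+1)/2}$ in degree $q$, is a map of resolutions $f'\colon C'\to G'$. Let $\Theta$ be the composite
\[
\BarC(S'_0,B,S_0)\xrightarrow{\ \Delta\ }C'\otimes_BC\xrightarrow{1\otimes f}C'\otimes_BG\xrightarrow{f'\otimes1}G'\otimes_BG,
\]
where $\Delta$ is the Alexander--Whitney chain map
\[
\Delta(b_0|\cdots|b_q)=\sum_{t=1}^q(b_0|\cdots|b_{t-1}|1)\otimes(1|b_t|\cdots|b_q).
\]

Since $C'$ is free and bounded below, $C'\otimes_B-$ preserves quasi-isomorphisms. So $1\otimes f$ is a quasi-isomorphism, and so is $\Delta$, being a section of the augmentation $C'\otimes_BC\to C'\otimes_BS_0$. By Lemma~\ref{lem:tor}, the terms of $C'$ and $G'$ have no higher $\Tor$ against $S_k$ for $k\geq1$. Thus $f'\otimes_BS_k$ is a quasi-isomorphism for each term $S_k$ of the finite complex $G$, and hence $f'\otimes1$ is one too.

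\emph{The value on $\Psi_i$.} Let $(b_0|\cdots|b_{2i-1})$ be a term \eqref{eq:term} of $\Psi_i$. The $t$-th summand of its image under $\Delta$ is sent to $S'_t\otimes_BS_{2i-t}$, which is zero unless $t=i$. For $i\leq t\leq 2i-1$ put $y_t=f(1|b_t|\cdots|b_{2i-1})$. We claim that
\[
y_t=\begin{cases}v_{k_t}&\text{if }g_t=\cdots=g_{2i-1}=\lambda_1\quad(\text{so that }k_t=2i-t),\\0&\text{otherwise.}\end{cases}
\]
We argue by downward induction on $t$. By Lemma~\ref{lem:uv}(b), the equations \eqref{eq:s} apply to each $v_k$. For $t=2i-1$ we necessarily have $b_t=v_1\lambda_1$, so $y_t=s(v_1\lambda_1)=v_1$. For smaller $t$ we have $y_t=s(b_ty_{t+1})$, so we may assume that $y_{t+1}=v_{k_{t+1}}$. Then
\[
y_t=s(v_{k_t}g_tu_{k_{t+1}}v_{k_{t+1}})=s(v_{k_t}g_t).
\]
If $g_t=\rho_m$, then $v_{k_t}g_t$ has a right cup and is zero in the cell module. If $g_t=\lambda_m$, then \eqref{eq:s} gives $y_t=v_{k_t}$ for $m=1$ and $y_t=0$ otherwise. This proves the claim.

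By the claim for $t=i$ and its mirror image, $\Theta$ sends our term to $\pm\,u_i\otimes v_i$ if
\[
g_0=\cdots=g_{i-1}=\rho_1\quad\text{and}\quad g_i=\cdots=g_{2i-1}=\lambda_1,
\]
and to zero otherwise. Exactly one path of states has this property: it opens the lanes in the order $i,i-1,\ldots,1$ and then closes them in the order $1,2,\ldots,i$, as on the right of Figure~\ref{fig:lanes}. Its coefficient in $\Psi_i$ is $1$, so $\Theta(\Psi_i)=\pm\,u_i\otimes v_i$.
\end{proof}

\end{document}
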